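# Free spaces over Banach spaces versus free spaces over compact sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Lirola and Procházka asked whether the Lipschitz-free space over every separable Banach space is isomorphic to the free space over a compact metric space. We show that this fails for every infinite-dimensional space with the Radon–Nikodým property or with nontrivial type, and for $c_0$. In contrast, the free spaces over $L_1$ and over an explicit compact convex subset of $L_1$ are both isomorphic to Pełczyński's universal space.

## 1. Introduction

Let $\mathbb P$ be Pełczyński's universal basis space. Godefroy and Kalton [GK] observed that $\mathcal F(\mathbb P)\simeq\mathbb P$. García-Lirola and Procházka [GP] proved that $\mathbb P\simeq\mathcal F(K)$ for a compact convex $K\subset\mathbb P$. They asked whether every separable infinite-dimensional Banach space $X$ satisfies $\mathcal F(X)\simeq\mathcal F(K)$ for some compact metric space $K$, and whether $K$ can be found inside $X$.

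Basset [Ba] and Basset, Lancien and Procházka [BLP] constructed countable metric spaces whose free spaces are not isomorphic to any such $\mathcal F(K)$. For Banach spaces, the best result I know is due to Aliaga and Medina [AM]: if $X$ has a finite-dimensional decomposition, then the duals $\mathrm{Lip}_0(X)$ and $\mathrm{Lip}_0(K)$ are isomorphic for some compact convex $K\subset X$. They record the original question as open. We answer both parts of it negatively.

**Theorem A.** *Let $X$ be an infinite-dimensional Banach space satisfying one of the following:*

* (a) *$X$ has the Radon–Nikodým property (RNP);*
* (b) *$X$ has nontrivial type;*
* (c) *$X$ has the bounded approximation property (BAP) and $X^*$ has finite cotype.*

*Then $\mathcal F(X)$ is not isomorphic to $\mathcal F(K)$ for any compact metric space $K$.*

We also strengthen the theorem of [GP] itself. Let $\mathcal W\subset L_1=L_1[0,1]$ be the compact convex set of nondecreasing functions $[0,1]\to[0,1]$. It is isometric to the space of probability measures on $[0,1]$ with the 1-Wasserstein metric.

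**Theorem B.** *If $C\subset L_1$ is convex and has dense affine hull, then $\mathcal F(C)$ contains a complemented copy of $\mathbb P$. Consequently*
$$\mathcal F(X)\simeq\mathcal F(L_1)\simeq\mathcal F(\mathcal W)\simeq\mathbb P$$
*for every separable $X$ with the BAP that contains a complemented copy of $L_1$.*

The case $X=\mathbb P$ recovers the theorem of [GP]. Since $L_1$-spaces have cotype 2, the two theorems settle the question for the classical spaces.

**Corollary.** *Among $c_0$, $C(S)$ with $S$ infinite compact metric, and $\ell_p$, $L_p$ with $1\le p<\infty$, the only space whose free space is isomorphic to the free space of a compact metric space is $L_1$. In particular, neither $\mathcal F(c_0)$ nor $\mathcal F(\ell_1)$ is isomorphic to $\mathbb P$.*

Theorem B also shows that $\mathcal F(L_1)$ contains a copy of every separable Banach space, although $c_0$ does not bi-Lipschitz embed into $L_1$. This answers negatively a question of Dutrieux and Ferenczi, recalled in [KP]. Some spaces, such as $\ell_1\oplus c_0$, are covered by neither theorem.

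Sections 2–6 prove Theorem A. Assuming $\mathcal F(X)\simeq\mathcal F(K)$, we first show that $K$ carries no large $\ell_1$-like family of currents. Duality then gives test functions on $K$ whose gradients are small on average. Adding these functions over many scales shows that the isomorphism stretches some segment of $X$ too much. Section 7, which proves Theorem B, is independent of this argument.

Several tools have precedents. Smooth cylindrical functions and vector measures are used as in Cúth and Kalenda [CK], and our currents are a variant of Ambrosio–Kirchheim metric 1-currents. Lemma 4 is in the spirit of Bourgain's cut-off arguments for spaces of smooth functions (see [KP]). Section 7 builds on the Godefroy–Kalton lifting [GK] and on the use of quotients of $\ell_1$ in transportation cost spaces by Bourgain and by Khot and Naor.

## 2. Tools

Scalars are real. We write $\delta_x\in\mathcal F(M)$ for evaluation at $x$, and $\langle f,z\rangle=\langle f-f(0),z\rangle$ for any Lipschitz $f$. On bounded subsets of $\mathrm{Lip}_0(M)$, weak* convergence is pointwise convergence. Hence, for fixed $z\in\mathcal F(M)$ and $R$,
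$$\sup\{|\langle f,z\rangle|:\operatorname{Lip}f\le R,\ \|f\|_\infty\le\eta\}\to0\quad\text{as }\eta\to0.\tag{1}$$
We use two results about a bounded complete metric space $M$.

* **Compact reduction** [ANPP]. If $(z_k)$ is weakly null in $\mathcal F(M)$ and $\tau>0$, there is a compact $S\subset M$ with $\operatorname{dist}(z_k,\mathcal F(S))\le\tau$ for all $k$.
* **Intersection theorem** [AP]. For closed sets $S_l\ni0$, we have $\bigcap_l\mathcal F(S_l)=\mathcal F(\bigcap_lS_l)$.

Call $(h_i)_{i\le N}$ an *$\ell_\infty$-family* if $\operatorname{Lip}(\sum\pm h_i)\le1$ for all signs. Equivalently, $\sum_i|h_i(x)-h_i(y)|\le d(x,y)$ for all $x,y$. Truncating the $h_i$ preserves this property. The symbol $\mathbb E$ denotes averaging.

We often consider a second equivalent norm $\|\cdot\|'\ge\|\cdot\|$ on a Banach space. A prime then marks everything computed from it, including dual norms, Lipschitz constants and free-space norms. Thus primed norms are larger on vectors and smaller on functionals.

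For a Banach space $E$, let $\mathcal C(E)$ be the algebra of functions $\varphi(e_1^*,\dots,e_m^*)$ with $e_i^*\in E^*$ and $\varphi\in C^\infty(\mathbb R^m)$. These functions and their gradients are Lipschitz on bounded sets.

**Lemma 1.** *A bounded Lipschitz function $h$ on a subset of $E$ is the pointwise limit of a net of functions $H\in\mathcal C(E)$ with $\operatorname{Lip}H\le\operatorname{Lip}h$ and $\|H\|_\infty\le\|h\|_\infty$.*

*Proof.* Given a finite subset $A$ of the domain, choose a linear contraction $Q:E\to\ell_\infty^m$ that is isometric on $A$. Extend $h\circ(Q|_A)^{-1}$ to $\ell_\infty^m$ keeping both bounds, mollify, and compose with $Q$. ∎

Let $\Gamma\subset E$ be compact and convex, with $0\in\Gamma$. Let $\operatorname{bar}:\mathcal F(\Gamma)\to E$ be the contraction $\delta_p\mapsto p$. By Singer's theorem, $C(\Gamma;E^*)^*$ is the space of $E^{**}$-valued Borel measures $V$ of finite variation, with $\|V\|=|V|(\Gamma)$. Call $V$ a *current* if there is $\partial V\in\mathcal F(\Gamma)$ such that
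$$\int\langle\nabla H,dV\rangle=\langle H,\partial V\rangle\qquad(H\in\mathcal C(E)).$$
By Lemma 1, $\partial V$ is unique and $\|\partial V\|\le\|V\|$.

**Lemma 2.** *Every $z\in\mathcal F(\Gamma)$ equals $\partial V$ for a current with $\|V\|=\|z\|$. Moreover, for any current $V$:*

1. *$aV$ is a current for every $a\in L_1(|V|)$;*
2. *$V$ takes values in $E$, and $V(\Gamma)=\operatorname{bar}\partial V$;*
3. *if $V$ is concentrated on a closed set $K\ni0$, then $\partial V\in\mathcal F(K)$.*

*Proof.* By convexity, $\operatorname{Lip}(H|_\Gamma)\le\sup_\Gamma\|\nabla H\|$. The first assertion follows by Hahn–Banach.

For part 1, first let $a\in\mathcal C(E)$. Then
$$\int a\langle\nabla H,dV\rangle=\langle aH,\partial V\rangle-\int H\langle\nabla a,dV\rangle.$$
The right side, as a function of $H\in\mathrm{Lip}_0(\Gamma)$, is weak* continuous on bounded sets. It therefore defines an element of $\mathcal F(\Gamma)$. The general case follows because $\mathcal C(E)$ is dense in $L_1(|V|)$.

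For part 2, test $1_AV$ against linear functions $H$.

For part 3, we must show that $\partial V$ annihilates every Lipschitz $f$ vanishing on $K$. Approximating $f$ by $\operatorname{sign}(f)(|f|-t)_+$, we may assume it vanishes near $K$. By Stone–Weierstrass and composition with a smooth cut-off, there is $a\in\mathcal C(E)$ that equals $1$ on $\operatorname{supp}f$ and vanishes near $K$. Then $\langle aH,\partial V\rangle=0$ for all $H\in\mathcal C(E)$. Lemma 1 gives $\langle f,\partial V\rangle=\langle af,\partial V\rangle=0$. ∎

The next lemma is what allows us to treat arbitrary compact sets.

**Lemma 3.** *Let $W$ be a current and $F\in E^*$, and suppose the scalar measure $\langle F,W(\cdot)\rangle$ vanishes. Then there are $G_k\in E^*$ with*
$$\|G_k-F\|\to0\quad\text{and}\quad\Big\|\int\cos(kG_k)\,dW\Big\|\to0.$$

*Proof.* Fix $k$ and $0<t\le1$. For $\Theta\in B_{E^*}$ put $y(\Theta)=\int\cos(k(F+t\Theta))\,dW\in E$. Since $\Gamma$ is compact, $y$ is weak*-to-norm continuous. So the correspondence
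$$\Theta\mapsto\{\Theta'\in B_{E^*}:\langle\Theta',y(\Theta)\rangle=\|y(\Theta)\|\}$$
has weak* closed graph and nonempty convex values. By the Kakutani–Fan–Glicksberg theorem it has a fixed point $\Theta$. Put $G=F+t\Theta$. As $\langle F,y(\Theta)\rangle=0$,
$$t\|y(\Theta)\|=\langle G,y(\Theta)\rangle=\langle k^{-1}\sin(kG),\partial W\rangle.$$
By (1), the right side tends to $0$ as $k\to\infty$, uniformly in $t$. Now take $t=t_k\to0$ sufficiently slowly. ∎

**Lemma 4.** *Work on a bounded convex subset of $E$. Let $H_1,\dots,H_n\in\mathcal C(E)$ satisfy $\|\nabla H_j\|\le\kappa$, and put*
$$g_j=\Big(1-\sum_{l<j}\|\nabla H_l\|'\Big)_+,\qquad\Phi=\sum_{j\le n}g_jH_j.\tag{2}$$
*If $\|H_j\|_\infty\operatorname{Lip}g_j\le1/n$ for all $j$, then $\operatorname{Lip}(g_jH_j)\le\kappa+1$ and $\operatorname{Lip}'\Phi\le\kappa+2$.*

*Proof.* The first bound is the product rule. At a given point, the primed pointwise Lipschitz constant of $\Phi$ is at most $1+\sum_jg_j\|\nabla H_j\|'$. If $j$ is the last index with $g_j\ne0$ at that point, then $\sum_{l\le j}\|\nabla H_l\|'\le1+\kappa$ there. Convexity gives the global bound. ∎

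## 3. The setting for Theorem A

Suppose that $X$ satisfies (a), (b) or (c), and that $\mathcal F(X)\simeq\mathcal F(K)$ with $K$ compact. Then $X$ is separable. Put
$$B=3B_X,\qquad Z=\mathcal F(B),\qquad Z^*=\mathrm{Lip}_0(B).$$
By Kaufmann's theorem [Ka], $Z\simeq\mathcal F(X)$. Replace $K$ by the image of $\{\delta_p:p\in K\}$ under an isomorphism onto $Z$. Then $0\in K\subset Z$, and $\operatorname{bar}:\mathcal F(K)\to Z$ is an isomorphism. Let $T$ be its inverse, and put $L=\|T\|\ge1$ and $\Gamma=\overline{\operatorname{conv}}\,K$. By Lemma 2,
$$T(V(\Gamma))=\partial V\quad\text{for every current $V$ concentrated on }K.\tag{3}$$

In cases (a) and (b) put $\kappa=1$. In case (c) put $\kappa=2\lambda$, where $X$ has the $\lambda$-BAP. Fix
$$\varepsilon=\frac1{320L\kappa}.$$

Let $0<\gamma\le1$. Call an equivalent norm $\|\cdot\|'\ge\|\cdot\|$ on $X$ *$\gamma$-good* if there is $N$ with the following property. Every $\ell_\infty$-family $(h_i)_{i\le N}$ on $(B,\|\cdot\|)$ is a pointwise limit of a net of tuples $(H_i)_{i\le N}$ in $\mathcal C(X)$ that satisfy, on $B$,
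$$\|\nabla H_i\|\le\kappa,\qquad|H_i|\le\sum_l\|h_l\|_\infty,\qquad\mathbb E_i\|\nabla H_i\|'\le\gamma.$$
Such a norm induces primed norms on $Z$ and then on $\mathcal F(\Gamma)$.

**Lemma 5.** *In cases (b) and (c), the original norm is $\gamma$-good for every $\gamma$. In case (a), the norm $\|x\|+\frac2\gamma\operatorname{dist}(x,E)$ is $\gamma$-good for every finite-dimensional subspace $E\subset X$.*

*Proof.* In cases (a) and (b), use Lemma 1 to approximate $\sum_i\sigma_ih_i$ by a 1-Lipschitz $F_\sigma\in\mathcal C(X)$, for each $\sigma\in\{\pm1\}^N$. Put $H_i=\mathbb E_\sigma\sigma_iF_\sigma$. These approximate the $h_i$ and satisfy the first two bounds. For $\|x_i\|'\le1$,
$$\mathbb E_i\langle\nabla H_i,x_i\rangle\le\frac1N\,\mathbb E_\sigma\Big\|\sum_i\sigma_ix_i\Big\|.$$
In case (b), the right side tends to $0$ uniformly as $N\to\infty$. In case (a), each $x_i$ is within $\gamma/2$ of $B_E$, so the right side is at most $\gamma/2+o(1)$.

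In case (c), extend the $h_i$ to $X$ using the 2-Lipschitz radial retraction onto $B$. Let $P$ run through finite-rank operators of norm at most $\lambda$ that converge pointwise to the identity. Mollify the extensions on $PX$ with a common kernel and compose with $P$. The resulting functions satisfy $\|\sum\pm\nabla H_i\|\le\kappa$. If $X^*$ has cotype $q$, this gives $\mathbb E_i\|\nabla H_i\|=O(N^{-1/q})$. ∎

## 4. Test functions on $K$ with small gradients

For a current $U$ absolutely continuous with respect to a measure $\mu$, and for $f\in Z^*$, we write $uf$ for the density of $\langle f,U(\cdot)\rangle$. We use the same convention with other letters.

**Proposition 6.** *For each $D\ge1$ there is $\gamma$ such that, for every $\gamma$-good norm, there is $r$ for which the following configuration does not exist: a probability $\mu$ on $K$, an $\ell_\infty$-family $(f_s)_{s\le r}$ in $Z^*$, and currents $U_s\ll\mu$ satisfying, almost everywhere,*
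$$u_sf_s=1,\qquad\sum_{t\ne s}|u_sf_t|\le\tfrac12,\qquad|u_sf|\le D\|f\|'+4\varepsilon\|f\|\quad(f\in Z^*).\tag{4}$$

Here the exceptional null set may depend on $f$.

*Proof.* Choose an integer $n>20L(2D(\kappa+2)+1)$ and put $\gamma=1/(9D\kappa n^2)$. Take $N$ from the definition of a $\gamma$-good norm, and put $r=(2N)^n$. Suppose the configuration exists. Note that $|U_s|\le2D\mu$.

Index it by $s=(\mathbf i,\sigma)\in\{1,\dots,N\}^n\times\{\pm1\}^n$, and put
$$F_{j,i}=\sum_{(\mathbf i,\sigma):\,i_j=i}\sigma_jf_{\mathbf i,\sigma},\qquad\bar U_i=U_{(i,\dots,i),(1,\dots,1)}.$$
For each $j$, $(F_{j,i})_{i\le N}$ is an $\ell_\infty$-family. By (4), both $\sigma_ju_{\mathbf i,\sigma}F_{j,i_j}$ and $\bar u_iF_{j,i}$ take values in $[\frac12,\frac32]$.

By induction on $j\le n$, we construct continuous functions $a_j:K\to[-1,1]$ and functions $H_j\in\mathcal C(X)$. They depend on the whole index $\mathbf i$, which we suppress, and each step is performed for all $\mathbf i$ at once. Define $g_j$ on $B$ by (2), and put
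$$V_j=\mathbb E_\sigma\Big[\sigma_j\prod_{l<j}(1+\sigma_la_l)\,U_{\mathbf i,\sigma}\Big],\qquad b_j=\frac{v_jF_{j,i_j}}{\bar u_{i_j}F_{j,i_j}},\qquad y_j=\int a_j\,dV_j\in Z.$$
The products are nonnegative and have $\sigma$-mean $1$. Hence $\frac12\le v_jF_{j,i_j}\le\frac32$ and $0<b_j\le3$. We require:

* (i) on $B$, $\|\nabla H_j\|\le\kappa$, $\ \mathbb E_{i_j}\|\nabla H_j\|'\le\gamma$, and $\|H_j\|_\infty\operatorname{Lip}g_j\le\gamma$;
* (ii) $\langle H_j,y_j\rangle\ge1/(10L)$;
* (iii) $|\langle g_lH_l,y_j\rangle|\le\gamma$ and $|\langle g_jH_j,y_l\rangle|\le\gamma$ for $l<j$;
* (iv) $\|y_j-\int a_jb_j\,d\bar U_{i_j}\|\le\gamma$.

In (i), $\mathbb E_{i_j}$ averages over $i_j$ with the other coordinates fixed.

*Step $j$.* The objects $g_j,V_j,b_j$ are already determined. By (1), there is $\eta>0$ such that the last condition in (i) and the second condition in (iii) hold whenever $\|\nabla H_j\|\le\kappa$ and $|H_j|\le\eta$ on $B$.

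Apply Lemma 3 to $W=V_j-b_j\bar U_{i_j}$ and $F=F_{j,i_j}$, obtaining $G_k\to F$. Put
$$c_k=\cos(kG_k),\qquad h_k=k^{-1}\sin(kG_k),\qquad y_{j,k}=\int c_k\,dV_j.$$
For $\phi\in L_1(\mu)$, (1) gives
$$\int\phi\,c_k\,v_jG_k\,d\mu=\langle h_k,\partial(\phi V_j)\rangle\to0.$$
Since $v_jG_k\to v_jF\ge\frac12$ in $L_\infty(\mu)$, it follows that $c_k\to0$ weak* in $L_\infty(\mu)$. Hence $y_{j,k}\to0$ weakly in $Z$. Also, by (3),
$$\langle h_k,Ty_{j,k}\rangle=\int c_k^2\,v_jG_k\,d\mu=\frac12\int v_jG_k\,d\mu+\frac1{4k}\langle\sin(2kG_k),\partial V_j\rangle.$$
By (1), this converges to a limit that is at least $1/4$.

Define $\tilde h_k(x)=\langle h_k,T\delta_x\rangle/(2L)$ for $x\in B$. Then $\lim_k\langle\tilde h_k,y_{j,k}\rangle\ge1/(8L)$. For large $k$, the $N$ functionals $G_k$ obtained by varying $i_j$ satisfy $\|\sum\pm G_k\|\le2$. So the corresponding functions $\tilde h_k$ form an $\ell_\infty$-family.

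By (1), $\tilde h_k\to0$ pointwise, hence uniformly on compact sets. Compact reduction now shows that truncating $\tilde h_k$ at $\pm\eta/N$ changes $\langle\tilde h_k,y_{j,k}\rangle$ by $o(1)$.

Take $a_j=c_k$ with $k$ large. Then (iv) holds by Lemma 3, and the first condition in (iii) holds by weak nullity. Applying $\gamma$-goodness to the truncated families gives functions $H_j$ satisfying the remaining conditions.

*Upper estimate.* Define $\Phi$ by (2). By telescoping,
$$\sum_jy_j=\mathbb E_\sigma\int\Big(\prod_{l\le n}(1+\sigma_la_l)-1\Big)dU_{\mathbf i,\sigma}.$$
Hence (4) and Lemma 4 give
$$\Big\langle\Phi,\sum_jy_j\Big\rangle\le2D\operatorname{Lip}'\Phi+8\varepsilon\operatorname{Lip}\Phi\le2D(\kappa+2)+\frac n{20L}.\tag{5}$$

*Lower estimate.* Put $R_j=(1-g_j)H_j$. Fix $i_j=i$, and let $\mathbb E^\circ$ average over the other coordinates of $\mathbf i$. By (i), $\mathbb E^\circ(1-g_j)\le(n-1)\gamma$ on $B$. So, for arbitrary signs depending on $\mathbf i$, the product rule gives
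$$\operatorname{Lip}\big(\mathbb E^\circ[\pm R_j]\big)\le\kappa(n-1)\gamma+\gamma\le\kappa n\gamma.$$
The current $\bar U_i$ does not depend on the averaged coordinates. Maximizing over the signs pointwise therefore gives $\mathbb E^\circ|\bar u_iR_j|\le2D\kappa n\gamma$ almost everywhere. By (iv),
$$\mathbb E_{\mathbf i}|\langle R_j,y_j\rangle|\le6D\kappa n\gamma+(\kappa+1)\gamma\le8D\kappa n\gamma.$$
Together with (ii) and (iii), this yields
$$\mathbb E_{\mathbf i}\Big\langle\Phi,\sum_jy_j\Big\rangle\ge\frac n{10L}-9D\kappa n^2\gamma=\frac n{10L}-1.$$
By the choice of $n$, this contradicts (5). ∎

**Proposition 7.** *For each $0<\beta\le1$ there is $\gamma$ such that every $\gamma$-good norm has the following property.*

$(F_\beta)$ *Let $\eta>0$. For all sufficiently large $m$, whenever $(f_i)_{i\le m}$ is an $\ell_\infty$-family in $Z^*$ and $y_i\in Z$ satisfy $\langle f_i,y_i\rangle=1$, there are $H_i\in\mathcal C(Z)$ with*
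$$\|\nabla H_i\|\le1\text{ and }|H_i|\le\eta\text{ on }\Gamma,\qquad\mathbb E_i\|\nabla H_i\|'\le\beta\text{ on }K,\qquad\mathbb E_i\langle H_i,Ty_i\rangle\ge\varepsilon.$$

*Proof.* Take $\gamma$ and $r$ from Proposition 6 with $D=4/\beta$. Suppose that no such $H_i$ exist. Then the functional $(H_i)\mapsto\mathbb E_i\langle H_i,Ty_i\rangle$ is dominated by
$$\varepsilon\max\Big\{\max_i\sup_\Gamma\|\nabla H_i\|,\ \ \eta^{-1}\max_i\sup_\Gamma|H_i|,\ \ \beta^{-1}\sup_K\mathbb E_i\|\nabla H_i\|'\Big\}.$$
Hahn–Banach and Singer's theorem give vector measures $W_i$ on $\Gamma$, scalar measures $\rho_i$ on $\Gamma$, vector measures $V_i$ on $K$, and a probability $\mu$ on $K$, such that
$$\langle H,Ty_i\rangle=\int\langle\nabla H,d(V_i+W_i)\rangle+\int H\,d\rho_i\qquad(H\in\mathcal C(Z)),\tag{6}$$
$$\mathbb E_i\big(\|W_i\|+\eta\|\rho_i\|\big)\le\varepsilon,\qquad\max_i\|V_i(A)\|'\le\mu(A)/\beta\quad\text{for Borel }A.$$
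By (6), $V_i+W_i$ is a current. By Lemma 2, so is its $\mu$-absolutely continuous part $U_i$. Let $e_i$ be the density of the absolutely continuous part of $|W_i|$. Then
$$|u_if|\le\beta^{-1}\|f\|'+e_i\|f\|.$$

Since $\sum_i|f_i(p)|\le\|p\|$, a finite $\eta/2$-net of $\Gamma$ shows that the number of $i$ with $\sup_\Gamma|f_i|>\eta$ is bounded in terms of $\Gamma$ and $\eta$. For large $m$, the set $I$ of remaining indices has at least $7m/8$ elements. For $i\in I$, taking $H=f_i$ in (6) gives
$$1\le\int u_if_i\,d\mu+\|W_i\|+\eta\|\rho_i\|.$$
Thus the functions $s_i=u_if_i-e_i/(4\varepsilon)$ satisfy $s_i\le1/\beta$ and
$$\frac1m\sum_{i\in I}\int s_i\,d\mu\ge\frac78-\varepsilon-\frac14\ge\frac12.$$
So at each point of a set of positive measure, at least $\beta m/4$ indices satisfy $s_i\ge1/4$. For these indices, $\tilde u_i=u_i/(u_if_i)$ satisfies the first and third conditions of (4). In particular, $\sum_l|\tilde u_if_l|\le2D$.

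Join two such indices $i\ne l$ if $|\tilde u_if_l|$ or $|\tilde u_lf_i|$ exceeds $1/(2r)$. This graph has average degree at most $8Dr$. For large $m$, Turán's theorem gives an independent set of size $r$. There are finitely many possible sets, so one of them works on a set $A$ of positive measure. Restricting to $A$ and dividing by $\mu(A)$ gives the configuration excluded by Proposition 6. ∎

## 5. Stretching a segment

**Lemma 8.** *Let $\omega$ be uniform on $\{\pm1\}^d$. Obtain $\tilde\omega$ by flipping its coordinates independently with probability $\theta\in(0,\frac12)$. If $0\le w\le1$ and $\rho\ge0$ are functions on the cube, then*
$$\mathbb E[w\rho]\le2^{1/\theta}\,\mathbb Ew\;\mathbb E\rho+\mathbb E|\rho(\omega)-\rho(\tilde\omega)|.$$

*Proof.* By integrating over level sets, we may assume $\rho=1_A$. Put $\alpha=\Pr(A)$. If $\alpha\ge2^{-1/\theta}$, the first term suffices. Otherwise, the small-set expansion form of Bonami's inequality [O, §9.5] gives
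$$\Pr(\omega\in A,\ \tilde\omega\in A)\le\alpha^{1/(1-\theta)}\le\alpha/2.$$
The second term is then at least $\alpha$. ∎

Fix a unit vector $e\in X$. For $\|x\|<1$, consider the curve
$$c_x(t)=T\delta_{x+te}\in\mathcal F(K),\qquad0\le t\le1.$$
Its length in the original norm is at most $L$.

**Proposition 9.** *There is $0<\beta\le1$, depending only on $L$ and $\kappa$, with the following property. If $\|\cdot\|'$ satisfies $(F_\beta)$, then $c_x$ has primed length greater than $L+1$ for all $x$ in a dense open subset of the open unit ball.*

*Proof.* Length is lower semicontinuous in $x$, so only density needs proof. Choose integers $n>6(L+1)/\varepsilon$ and $q\ge128L/\varepsilon$. Then choose positive $\theta,\beta,\tau$ such that $\tau\le1/n$ and each of
$$64Lq^n\sqrt\theta,\qquad2^{1/\theta}\cdot2Ln\beta,\qquad3\tau L$$
is at most $\varepsilon/12$.

Fix $x$. Let $r_1\le1/8$ be the reciprocal of an arbitrarily large integer, and put $r_j=r_1q^{1-j}$. Let $\mathcal I_j$ be the partition of $[0,1]$ into intervals of length $r_j$. For $I=[s,t]$ put
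$$m(x,I)=\frac{\delta_{x+te}-\delta_{x+se}}{t-s},\qquad\text{so that}\quad\|m(x,I)-m(x',I)\|\le\frac{2\|x-x'\|}{t-s}.$$

For $j=1,\dots,n$ we construct independent uniform random vectors $\omega_j\in\{\pm1\}^{d_j}$, points $x_j\in X$ depending on $\omega_1,\dots,\omega_j$, and functions $H_j\in\mathcal C(Z)$ depending on $I\in\mathcal I_j$ and $\omega_1,\dots,\omega_j$. Define $g_j$ on $\Gamma$ by (2), using the intervals that contain $I$.

*Step $j$.* The finitely many possible functions $w=1-g_j$ are already known. Choose a finite Lipschitz partition of unity $(\chi_a)$ on $K$ and points $p_a\in K$ such that all these functions satisfy
$$\Big|w-\sum_aw(p_a)\chi_a\Big|\le\tau\quad\text{on }K.$$
Choose $\eta>0$ with $\eta\sum_a\operatorname{Lip}\chi_a\le\tau$ and with $\eta\operatorname{Lip}w\le\tau$ for all of them. Let $d_j$ be a power of $2$ that is large enough for $(F_\beta)$ with this $\eta$.

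By Dvoretzky's theorem there is a linear map $J_j:\mathbb R^{d_j}\to X$ with
$$2r_j|v|\le\|J_jv\|\le4r_j|v|,\qquad\text{where }|v|^2=d_j^{-1}\sum_iv_i^2.$$
Put $x_j=x+\sum_{l\le j}J_l\omega_l$. Then $\|x_j-x\|\le8r_1\le1$, so all the segments considered lie in $B$.

Partition $\{\pm1\}^{d_j}$ into cosets of the subgroup formed by the rows of the Walsh matrix. Each coset consists of $d_j$ orthogonal vectors. Fix $I=[s,t]\in\mathcal I_j$ and $\omega_1,\dots,\omega_{j-1}$. As $\omega_j$ runs over one coset, the points $x_j$ are $2r_j$-separated. So the functions $(r_j-\|\cdot-x_j-te\|)_+$ form an $\ell_\infty$-family on $B$, and each pairs to $1$ with its own $m(x_j,I)$.

Applying $(F_\beta)$ on each coset gives $H_j$ with $\|\nabla H_j\|\le1$ and $|H_j|\le\eta$ on $\Gamma$, and with
$$\mathbb E_{\omega_j}\|\nabla H_j\|'\le\beta\text{ on }K,\qquad\mathbb E_{\omega_j}\langle H_j,Tm(x_j,I)\rangle\ge\varepsilon.\tag{7}$$

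*The cut-off loses little.* Let $t$ be uniform on $[0,1]$ and independent of the $\omega_l$. Let $I_j\in\mathcal I_j$ contain $t$, and put $z_j=Tm(x_j,I_j)$. With the notation of step $j$, define seminorms on $\mathcal F(K)$ by
$$\nu_a(z)=\sup\{|\langle\chi_ah,z\rangle|:\ h:K\to\mathbb R,\ \operatorname{Lip}h\le1,\ |h|\le\eta\}.$$
For any such functions $h_a$, the sum $\sum_a\chi_ah_a$ is 2-Lipschitz. Hence
$$\sum_a\nu_a(z)\le2\|z\|.\tag{8}$$
The function $(w-\sum_aw(p_a)\chi_a)H_j$ is $3\tau$-Lipschitz on $K$, so
$$|\langle wH_j,z_j\rangle|\le3\tau L+\sum_aw(p_a)\nu_a(z_j).$$

Condition on $t$ and $\omega_j$, and regard $\omega=(\omega_1,\dots,\omega_{j-1})$ as a point of a single cube. By (7), $\mathbb E_\omega w(p_a)\le n\beta$. Since $\mathbb E|\omega_l-\tilde\omega_l|\le2\sqrt\theta$,
$$\mathbb E\|z_j(\omega)-z_j(\tilde\omega)\|\le\frac{2L}{r_j}\sum_{l<j}8r_l\sqrt\theta\le32Lq^n\sqrt\theta.$$
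Apply Lemma 8 to $w(p_a)$ and $\nu_a(z_j)$, and sum over $a$ using (8). This gives
$$\mathbb E|\langle wH_j,z_j\rangle|\le3\tau L+2^{1/\theta}\cdot2Ln\beta+64Lq^n\sqrt\theta\le\varepsilon/4.$$
Thus $\mathbb E\langle g_jH_j,z_j\rangle\ge3\varepsilon/4$.

*Adding the scales.* The average of $z_n$ over $t\in I_j$ is $Tm(x_n,I_j)$. Its distance from $z_j$ is at most
$$2L\|x_n-x_j\|/r_j\le16L/q\le\varepsilon/8.$$
The function $g_jH_j$ is 2-Lipschitz and depends on $t$ only through $I_j$. Therefore $\mathbb E\langle g_jH_j,z_n\rangle\ge\varepsilon/2$. Summing over $j$ and using $\operatorname{Lip}'\Phi\le3$ from Lemma 4, we obtain
$$\mathbb E\|z_n\|'\ge n\varepsilon/6>L+1.$$
The $t$-average of $\|z_n\|'$ is the primed length of a polygon inscribed in $c_{x_n}$. So some value of $x_n$, within $8r_1$ of $x$, has the required property. ∎

**Proof of Theorem A in cases (b) and (c).** Take $\|\cdot\|'=\|\cdot\|$. Lemma 5 and Propositions 7 and 9 give a curve $c_x$ of length greater than $L+1$, which is impossible. ∎

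## 6. The Radon–Nikodým case

Let $E$ be a Banach space with norms $\|\cdot\|\le\|\cdot\|_j\le M\|\cdot\|$, $j\in\mathbb N$. Say that $E$ has property (R) if
$$\operatorname{var}_j(\mathbf m)\to\operatorname{var}(\mathbf m)$$
for every finitely additive $E$-valued measure $\mathbf m$ of finite total variation on an algebra of sets.

**Lemma 10.** *If $E$ has (R) and $C\ni0$ is a bounded closed convex subset, then $\mathcal F(C)$, with the induced norms, has (R).*

*Proof.* Let $\mathbf m$ be an $\mathcal F(C)$-valued measure of finite variation.

*Reduction to a compact set.* For Lipschitz $\chi$, let $M_\chi$ be the bounded operator on $\mathcal F(C)$ given by $\delta_x\mapsto\chi(x)\delta_x$. Fix $r>0$. For finite $S\subset C$ containing $0$, put $\chi_S=\min\{1,(2-\operatorname{dist}(\cdot,S)/r)_+\}$. We claim that
$$\inf_S\operatorname{var}(M_{1-\chi_S}\mathbf m)=0.$$

Suppose instead that the infimum exceeds some $c>0$. Given $S_k$, choose a finite partition $\mathcal P_k$ and functions $f_A$ in the unit ball of $\mathrm{Lip}_0(C)$ with
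$$\sum_{A\in\mathcal P_k}\langle(1-\chi_{S_k})f_A,\mathbf m(A)\rangle>c.$$
For a sufficiently large finite $S_{k+1}\supset S_k$, weak* convergence shows that the same inequality holds for the functions
$$f_{k,A}=\big(1-\operatorname{dist}(\cdot,S_{k+1})/r\big)_+\,(1-\chi_{S_k})f_A.$$
These are $R$-Lipschitz, where $R=1+2\operatorname{diam}(C)/r$. For different $k$ they are nonzero on disjoint sets, so every finite sum $\sum_kf_{k,A_k}$ is $2R$-Lipschitz. A common refinement of $\mathcal P_1,\dots,\mathcal P_n$ gives $nc\le2R\operatorname{var}(\mathbf m)$ for every $n$. This contradiction proves the claim.

Apply the claim successively with $r=2^{-l}$ and summable errors, each time replacing the current measure by its image under $M_{\chi_S}$. The limit $\mathbf m'$ can be made arbitrarily close to $\mathbf m$ in variation. It takes values in $\bigcap_l\mathcal F(C_l)$, where $C_l$ is the closed $2^{1-l}$-neighbourhood in $C$ of a finite set. The set $\bigcap_lC_l$ is compact. By the intersection theorem and the bound $\operatorname{var}_j\le M\operatorname{var}$, we may therefore assume that $C$ is compact and convex.

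*The compact case.* For a finite partition $\mathcal P$, use Lemma 2 to represent each $\mathbf m(A)$, $A\in\mathcal P$, by a current of the same norm. Extend this choice additively to unions of members of $\mathcal P$. Take weak* limits along an ultrafilter that follows refinement of partitions. We obtain an additive family of currents $V_A$ with
$$\partial V_A=\mathbf m(A),\qquad\sum_{A\in\mathcal P}\|V_A\|\le\operatorname{var}(\mathbf m)\quad\text{for every }\mathcal P.$$
Currents are $E$-valued by Lemma 2. So $\mathbf n(A\times S)=V_A(S)$ defines a finitely additive $E$-valued measure on the algebra generated by such rectangles. Since $\|\partial V_A\|_j\le\|V_A\|_j$,
$$\operatorname{var}(\mathbf m)\le\operatorname{var}_j(\mathbf m)\le\operatorname{var}_j(\mathbf n)\to\operatorname{var}(\mathbf n)\le\operatorname{var}(\mathbf m).\qquad∎$$

**Proof of Theorem A in case (a).** Take $\beta$ from Proposition 9 and then $\gamma$ from Proposition 7. Choose increasing finite-dimensional subspaces $E_j$ with dense union in $X$, and put
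$$\|x\|_j=\|x\|+\tfrac2\gamma\operatorname{dist}(x,E_j).$$
All these norms are $\gamma$-good by Lemma 5. By Proposition 9 and Baire's theorem, there is one curve $c_x$ whose $\|\cdot\|_j$-length exceeds $L+1$ for every $j$.

On the other hand, $X$ has (R). Indeed, a finitely additive measure of finite variation extends, on the Stone space of its algebra, to a countably additive one with the same variations [DU, §I.5]. By the RNP it has a Bochner density, and dominated convergence applies.

Applying Lemma 10 twice, we see that $Z=\mathcal F(B)$ and $\mathcal F(\Gamma)$ have (R). For the measure $\mathbf m([s,t))=c_x(t)-c_x(s)$, variation is length. Hence the $\|\cdot\|_j$-lengths of $c_x$ converge to its original length, which is at most $L$. This is a contradiction. ∎

## 7. Proof of Theorem B

We may assume that $C$ is closed. Take a dense sequence $(c_n)$ in $C$ and positive weights $t_n$ with $\sum t_n=1$ and $\sum t_n\|c_n\|<\infty$. Translate so that $\sum t_nc_n=0$. Then $0$, $c_n$ and $-t_nc_n$ all belong to $C$.

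The subspace $\mathcal D=\operatorname{span}\{c_n\}$ is dense in $L_1$, and $C\cap\mathcal D$ is absorbing in $\mathcal D$. Hence
$$C^\circ=\bigcup_{0<t<1}t(C\cap\mathcal D)$$
meets every finite-dimensional subspace of $\mathcal D$ in a relatively open set.

**Lemma 11.** *Let $A$ be a bounded finite-rank operator defined on $L_1$, and let $J:\ell_1^N\to\mathcal D$ have norm less than $1$. Then $J$ is a finite convex combination of operators $J':\ell_1^N\to\mathcal D$ such that $\|J'\|<1$, $AJ'=AJ$, and $J'$ has a left inverse $L_1\to\ell_1^N$ of norm at most $2$.*

*Proof.* First allow ranges outside $\mathcal D$. Fix $\rho$ with $\max\{\|J\|,3/4\}<\rho<1$. Each column $b_k=Je_k$ is a convex combination of two vectors of norm $\rho$ in $b_k+\ker A$. So we may assume $\|b_k\|=\rho$ for all $k$.

Lyapunov's convexity theorem gives a partition $(\Omega_i)_{i\in\mathbb Z_N}$ of $[0,1]$ with
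$$\int_{\Omega_i}|b_k|=\rho/N,\qquad A(1_{\Omega_i}b_k)=Ab_k/N\qquad\text{for all }i,k.$$
The operators $J_ie_k=N1_{\Omega_{k+i}}b_k$ have average $J$ and satisfy $AJ_i=AJ$. Their columns are disjointly supported and have norm $\rho$. So they have norm $\rho$ and left inverses of norm $1/\rho<4/3$.

Now return to the original $J$. Each difference $J'-J$ in the resulting combination has range in $\ker A$, and $\mathcal D\cap\ker A$ is dense in $\ker A$. Approximate these differences by operators into $\mathcal D\cap\ker A$, and subtract the weighted mean of the approximants. For sufficiently good approximations the required norm bounds persist. ∎

### Bumps and their derivatives

A *bump* is a probability measure $\mu$ with a $C_c^\infty$ density $\phi$ on a finite-dimensional affine subspace $x_0+G\subset\mathcal D$. We call it *smooth along* every subspace of $G$. For $g\in G$ put
$$\partial_g\mu=\lim_{t\to0}\int\frac{\delta_{x+tg}-\delta_x}t\,d\mu(x)=-\int\delta_x\,\partial_g\phi(x)\,dx\in\mathcal F(L_1).$$
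This is linear in $g$, has norm at most $\|g\|$, and varies norm-continuously when $\mu$ is translated. It lies in $\mathcal F(C)$ if $\operatorname{supp}\mu\subset C$.

For a Lipschitz map $\psi$ from $L_1$ into a Banach space, let $\hat\psi$ be the linearization of $\psi-\psi(0)$. If $\psi$ is affine near $\operatorname{supp}\mu$ with linear part $A$, then $\hat\psi(\partial_g\mu)=Ag$.

We use two operations.

* **Thickening.** Convolve $\mu$ with a bump concentrated near $0$ in a finite-dimensional subspace of $\mathcal D$. The result is also smooth along that subspace, and the existing derivatives change arbitrarily little.
* **Slicing.** Suppose $\mu$ is smooth along $G_0$. Let $\nu$ be a bump on $G_0$ concentrated near $0$, with translates $\nu_x$. For $g\in G_0$, the vector $\partial_g\mu$ is close to $\partial_g(\mu*\nu)=\int\partial_g\nu_x\,d\mu(x)$. Riemann sums therefore approximate the operator $g\mapsto\partial_g\mu$ on $G_0$ by finite convex combinations of derivatives of bumps supported on cosets of $G_0$.

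In both operations the new supports lie in a finite-dimensional subspace of $\mathcal D$ fixed in advance, and within an arbitrarily small neighbourhood of the old support. So they can be kept inside $C^\circ\cap O$ whenever $O$ is open and the old support lies in $C^\circ\cap O$.

### The construction

Let $Y$ be $\mathbb P$, renormed to have a monotone basis $(y_n)$. Let $P_n$ be the basis projections and $Y_n=P_nY$. Choose $2\ge\lambda_1>\lambda_2>\dots>1$. Approximating balls by symmetric polytopes, choose operators $Q_n:\ell_1^{N_n}\to Y_n$ with
$$\lambda_{n+1}B_{Y_n}\subset Q_n\big(B_{\ell_1^{N_n}}\big)\subset\lambda_nB_{Y_n}.$$
Put $Y_0=\{0\}$, $N_0=1$ and $Q_0=0$. Lifting the columns of $P_nQ_{n+1}$ gives contractions $B_n:\ell_1^{N_{n+1}}\to\ell_1^{N_n}$ and nonzero functionals $\xi_n$ such that
$$Q_{n+1}v=Q_nB_nv+\xi_n(v)y_{n+1}.\tag{9}$$

At stage $n$ we have a map $\psi_n:L_1\to Y_n$ with $\operatorname{Lip}\psi_n<5$, and finitely many triples $(\alpha_s,\mu_s,J_s)$ with the following properties:

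* the $\alpha_s$ are convex weights, and $J_s:\ell_1^{N_n}\to\mathcal D$ has norm less than $1$;
* $\mu_s$ is a bump supported in $C^\circ$ and smooth along the range of $J_s$;
* on an open set $O_s\supset\operatorname{supp}\mu_s$, the map $\psi_n$ agrees with an affine map whose linear part $A_s$ satisfies $A_sJ_s=Q_n$.

Define $W_n:\ell_1^{N_n}\to\mathcal F(C)$ by $W_nv=\sum_s\alpha_s\partial_{J_sv}\mu_s$. Then
$$\|W_n\|\le1,\qquad\hat\psi_nW_n=Q_n.\tag{10}$$
Start with $\psi_0=0$ and a single triple with $J=0$. We construct the next stage so that
$$\|\psi_{n+1}-\psi_n\|_\infty\le2^{-n},\qquad\big\|(W_{n+1}-W_nB_n)|_{\ker\xi_n}\big\|\le2^{-n}/40.\tag{11}$$

Split each $J_sB_n$ by Lemma 11, with $A=A_s$. Thicken $\mu_s$ along the ranges of all the resulting operators $J'$. Then, for each $J'$ separately, slice it along $J'(\ker\xi_n)$. This gives finitely many triples $(\alpha_t,\nu_t,J_t)$ such that the operator
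$$v\mapsto\sum_t\alpha_t\partial_{J_tv}\nu_t\qquad(v\in\ker\xi_n)$$
is as close as we wish to $W_nB_n|_{\ker\xi_n}$. Each support $S_t=\operatorname{supp}\nu_t$ lies in a coset of $J_t(\ker\xi_n)$ and in $C^\circ\cap O_s$, where $s$ is the parent index of $t$. Make the $S_t$ disjoint by translating them by distinct, sufficiently small multiples of a vector of $\mathcal D$ outside their joint span.

Choose $x_t\in S_t$ and a left inverse $R_t$ of $J_t$ with $\|R_t\|\le2$. The affine map
$$\phi_t(x)=\psi_n(x_t)+Q_{n+1}R_t(x-x_t)$$
is 4-Lipschitz. It agrees with $\psi_n$ on $S_t$, because $A_sJ_t=Q_nB_n$, and this equals $Q_{n+1}$ on $\ker\xi_n$. Put $\Lambda=\max\{4,\operatorname{Lip}\psi_n\}<5$ and $d_t=\operatorname{dist}(\cdot,S_t)$. Then $\|\phi_t-\psi_n\|\le2\Lambda d_t$ pointwise.

For small $\rho>0$, choose a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[\rho,\infty)$, and satisfies $|u\chi'(u)|\le\rho$. This is possible because $\int_0^\rho du/u=\infty$. Set
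$$\psi_{n+1}=\psi_n+\sum_t\chi(d_t)(\phi_t-\psi_n).$$
For small $\rho$ the summands have disjoint supports. The pointwise Lipschitz constant of $\psi_{n+1}$ is then everywhere at most $\Lambda(1+2\rho)<5$, and $\|\psi_{n+1}-\psi_n\|_\infty\le10\rho$. Moreover, $\psi_{n+1}=\phi_t$ near $S_t$.

Finally, thicken each $\nu_t$ along the range of $J_t$, staying inside that neighbourhood, to obtain $\mu_t$. This completes stage $n+1$. With sufficiently accurate approximations, (11) holds.

### Conclusion

Put $\Delta_n=W_{n+1}-W_nB_n$, and choose a unit vector $v_n$ with $\xi_n(v_n)=\|\xi_n\|$. Define a linear map $V:\bigcup_nY_n\to\mathcal F(C)$ by
$$Vy_{n+1}=\Delta_nv_n/\|\xi_n\|.$$
The vector $v-\xi_n(v)v_n/\|\xi_n\|$ lies in $\ker\xi_n$ and has norm at most $2\|v\|$. Hence (11) gives
$$\|\Delta_nv-\xi_n(v)Vy_{n+1}\|\le2^{-n}\|v\|/20.$$
By (9) and induction, $\|W_n-VQ_n\|\le1/10$ for all $n$.

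Each $y\in Y_n$ equals $Q_nv$ for some $v$ with $\|v\|\le\|y\|$. So (10) yields
$$\|Vy\|\le\tfrac{11}{10}\|y\|,\qquad\|\hat\psi_nVy-y\|\le\tfrac12\|y\|\qquad(y\in Y_n).$$
Thus $V$ extends to $Y$. The maps $\psi_n$ converge uniformly to a 5-Lipschitz map $\psi$, and $\hat\psi_n\to\hat\psi$ strongly. Therefore $\|\hat\psi V-I_Y\|\le\frac12$. So $\hat\psi V$ is invertible, and $V(Y)$ is a complemented copy of $\mathbb P$ in $\mathcal F(C)$.

It remains to prove the isomorphisms. The set $\mathcal W$ contains $0$, spans a dense subspace of $L_1$, and is invariant under the dyadic conditional expectations. These are finite-rank contractions converging pointwise to the identity, so $\mathcal F(\mathcal W)$ has the BAP by [GP, Proposition 2].

If $X$ is as in Theorem B (for instance $X=L_1$), then $\mathcal F(X)$ has the BAP by [GK, Theorem 5.3]. It also contains a complemented copy of $\mathcal F(L_1)$, and hence of $\mathbb P$.

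Every separable space with the BAP is isomorphic to a complemented subspace of $\mathbb P$, and $\mathbb P$ is isomorphic to its countable $\ell_1$-sum (see [GP]). Pełczyński's decomposition method now gives $\mathcal F(\mathcal W)\simeq\mathbb P\simeq\mathcal F(X)$. ∎
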